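# The Bernstein and Erdős conjectures for general weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein conjectured that optimal nodes for Lagrange interpolation are characterized by equioscillation of the Lebesgue function. For weighted interpolation this has been known only for special weights. We prove it, in all sufficiently large degrees, for every positive $C^4$ weight on a compact interval. We do the same for $e^{-Q}$ on $\mathbb R$ when $Q$ is a convex polynomial or $|t|^\beta$, $\beta\ge4$. If $Q'$ is operator monotone, we prove the Bernstein and Erdős conjectures in every degree. This covers the Hermite weight and all bounded Jacobi and Laguerre weights. We also show that Bernstein's conjecture is false for general log-concave weights and for general extended Chebyshev spaces containing the constants.

## 1. Introduction

Let $J=(a,b)$, $-\infty\le a<b\le\infty$, and $w=e^{-Q}$ with $Q\in C^2(J)$. An end of $J$ is *pinned* if it is finite and $w$ has a positive limit there. It is *free* if $w\to0$ there. We assume that each end is of one of these kinds, and that $Q$ is convex if $J$ is unbounded.

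A node system consists of $N\ge2$ points $x_1<\dots<x_N$. As usual, pinned ends are nodes. The other $d\ge1$ nodes are *free* and vary in $J$. Node systems thus form an open convex set $S\subset\mathbb R^d$. Put
$$h_j(t)=\frac{w(t)}{w(x_j)}\prod_{l\ne j}\frac{t-x_l}{x_j-x_l},\qquad L=\sum_j|h_j|,\qquad \Lambda(x)=\sup_JL .$$
Then $\Lambda$ is the weighted norm of Lagrange interpolation.

The *gaps* are the $d+1$ nonempty intervals $I_i=(x_i,x_{i+1})$, where $x_0=a$ and $x_{N+1}=b$. Let $m_i(x)=\sup_{I_i}L\ge1$. A system *equioscillates* if all $m_i$ are equal, and is *regular* if all $m_i>1$. We study three properties.

- **(B)** (Bernstein) There is exactly one equioscillating system $x^*$, and it is the unique minimizer of $\Lambda$.
- **(E)** (Erdős) If $x\ne x^*$, then $\min_i m_i(x)<\Lambda(x^*)<\max_i m_i(x)$.
- **(I)** (Intertwining) If $y$ is regular and $m_i(x)\le m_i(y)$ for all $i$, then $x=y$.

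### Previous results

Kilgore and Cheney [4] proved that equioscillating systems exist in Haar spaces containing the constants. For $w=1$, the three properties are due to Kilgore [5] and de Boor and Pinkus [2]. Kilgore later treated special spaces, such as incomplete polynomials and polynomials with fixed roots [6].

Szokol [10] showed that the published proofs for $e^{-t}$ on $[0,\infty)$ and $e^{-t^2}$ on $\mathbb R$ are invalid, and that (I) fails without regularity. These two weights were then settled by Révész and Szokol [8] and by Nagy, Révész and Szokol [7]. For Freud weights, $\min\Lambda$ is known to have order $\log N$ [9]. To my knowledge, no characterization of the optimal nodes was known for any non-Gaussian Freud weight.

### New results

By Loewner's theorem [3], $Q'$ is *operator monotone* on $J$ exactly when
$$Q'(t)=c+\int\frac{1+st}{s-t}\,d\nu(s),\tag{1}$$
where $\nu$ is a finite positive measure on $(\mathbb R\cup\{\infty\})\setminus J$. The integrand means $t$ at $s=\infty$.

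**Theorem 1.** *If $Q'$ is operator monotone, then* (B), (E) *and* (I) *hold for every $N$.*

This class of weights is closed under products, positive powers and restriction to subintervals. For $\lambda,\mu\ge0$ and $1\le\beta\le2$ it contains
$$e^{-t^2}\text{ on }\mathbb R,\qquad t^\lambda e^{-t^\beta}\text{ on }(0,\infty),\qquad(1-t)^\lambda(1+t)^\mu\text{ on }(-1,1).$$
So one short proof covers the classical case, the weights of [7, 8], and an infinite-dimensional family of others.

The next theorem needs no special structure. Let $\mathcal Q_M$ be the set of convex $q\in C^2(\mathbb R)$ with
$$q(\pm1)=1,\qquad \pm q'(\pm1)\ge\tfrac12,\qquad \|q\|_{C^4[-12,12]}\le M.$$

**Theorem 2.** *For every $M$ there is $N_0$ with the following property. Let $N\ge N_0$, and suppose that either*

*(a) $J=(-1,1)$ and $\|Q\|_{C^4[-1,1]}\le M$, or*

*(b) $J=\mathbb R$ and $Q=Nq$ with $q\in\mathcal Q_M$.*

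*Then* (B) *holds, and $\Lambda(x^*)=O_M(\log N)$. Moreover,* (E) *and* (I) *hold for all systems with $\Lambda<N^{1/9}$.*

**Corollary.** *Property* (B) *holds for all large $N$ for every positive $C^4$ weight on a compact interval. It also holds for all large $N$ for $e^{-Q}$ on $\mathbb R$, if $Q$ is a convex polynomial of degree at least two or $Q=|t|^\beta$ with $\beta\ge4$.*

For the second part, let $T_N$ map $[-1,1]$ affinely onto $\{Q\le\min Q+N\}$, and put $q_N=(Q\circ T_N-\min Q)/N$. Then $q_N$ is $|t|^\beta$, or a polynomial of fixed degree with $0\le q_N\le1$ on $[-1,1]$. Hence all $q_N$ lie in one class $\mathcal Q_M$.

Some restrictions in these theorems are unavoidable.

**Theorem 3.**

*(i) There is a four-dimensional extended Chebyshev space on a compact interval, containing the constants, for which no optimal system equioscillates. Here both ends are nodes.*

*(ii) There is a real-analytic, strictly log-concave weight on $\mathbb R$ for which no optimal system with $N=2$ equioscillates.*

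*(iii) Let $J=\mathbb R$, and let $Q$ be analytic near some point where $Q'''\ne0$. Then* (I) *fails for all large $N$.*

Thus the Gaussians are the only real-analytic log-concave weights on $\mathbb R$ that satisfy (I) in every degree. The earlier methods yield (I) along with (B), so they cannot give Theorem 2(b). I do not settle the unrestricted form of (E) in Theorem 2, or the non-Gaussian Freud weights with $\beta<4$.

**Method.** We push the nodes away from a point $\zeta\in I_k$ with velocity $g(t)/(t-\zeta)$. For a suitable $g$, no $m_i$ with $i\ne k$ increases. This gives a maximum principle, from which the global statements follow. For $w=1$, the resulting sign pattern is the one found in [2]. The use of $g$ in Theorem 2 is analogous to the transport method for $\beta$-ensembles [1].

## 2. Basic identities

In Sections 2 and 3, $w$ is a weight from Theorem 1 or 2. Section 2 also applies to any convex $Q$ when $N\ge3$. Put
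$$\omega=\prod_j(t-x_j),\qquad\Omega=w|\omega|,\qquad\alpha_j=\frac1{w(x_j)|\omega'(x_j)|},\qquad A=\sum_j\alpha_j.$$
Write $Dr=r'-Q'r$ and $\kappa=D\omega/\omega=\Omega'/\Omega$. Let $s_{ij}=1$ for $j\le i$ and $s_{ij}=-1$ for $j>i$. For $0\le i\le N$ define
$$f_i=\sum_j\frac{s_{ij}\alpha_j}{t-x_j},\qquad p_i=\omega f_i,\qquad p=p_N=-p_0 .$$
Then $|h_j|=\alpha_j\Omega/|t-x_j|$, and $L=\Omega f_i=w|p_i|$ on $I_i$.

The polynomial $p_i$ has degree at most $N-1$, and $(wp_i)(x_j)=s_{ij}(-1)^{N-j}$. So it has at least $N-2$ zeros in $J$, and all its zeros are real.

**Concavity.** Let $r$ be a real-rooted polynomial with at least $N-2$ zeros in $\bar J$. Away from its zeros,
$$(\log (w|r|))''=-Q''-\sum_{r(\rho)=0}(t-\rho)^{-2}\le0 .$$
In Theorem 2(a) this holds because the sum is at least $(N-2)/4$.

For $r=p_i$ the inequality is strict. This needs comment only if $N=2$ and $p_1$ is constant. In that case $w(x_1)=w(x_2)$ and $d\ge1$ show that $Q$ is not affine, so $Q''>0$ by (1).

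Consequently $m_i>1$ for $1\le i\le N-1$. Whenever $m_i>1$, the supremum is attained at a unique nondegenerate critical point $z_i\in I_i$, and $m_i$ is $C^1$ near $x$.

Differentiating the conditions $(wp_i)(x_l)=\pm1$ gives the standard formula $\partial_{x_j}(wp_i)=-(wp_i)'(x_j)h_j$ (see [8]). Hence, if $m_i>1$ and $x_j$ is free,
$$Dp_i(z_i)=0,\qquad\frac{\partial m_i}{\partial x_j}=\Omega(z_i)\,\frac{Dp_i(x_j)}{\omega'(x_j)(x_j-z_i)}.\tag{2}$$

**Compactness.** All $m_i$ are continuous, and the sets $\{\Lambda\le C\}$ are compact in $S$. Indeed, bounded sets of weighted polynomials of degree less than $N$ are equicontinuous on the closure of $J$ in $[-\infty,\infty]$. Since $h_j$ is $1$ at $x_j$ and $0$ at the other nodes and at free ends, these points stay apart.

**Wronskians.** Put $W_{ik}=f_i'f_k-f_if_k'=-W_{ki}$. For $e_j=1/(t-x_j)$ we have $e_l'e_j-e_le_j'=(x_j-x_l)e_j^2e_l^2$. By bilinearity, for $i<k$,
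$$W_{ik}(t)=2\sum_{j\in(i,k]}\ \sum_{l\notin(i,k]}\frac{\alpha_j\alpha_l\,|x_j-x_l|}{(t-x_j)^2(t-x_l)^2}.\tag{3}$$
So $W_{ik}$ has the sign of $k-i$, except that $W_{0N}=W_{N0}=0$. Since $\kappa=-f_k'/f_k$ at $z_k$,
$$\frac{Dp_i}{\omega}=\kappa f_i+f_i',\qquad\frac{Dp_i}{\omega}(z_k)=\frac{W_{ik}}{f_k}(z_k).\tag{4}$$

## 3. A maximum principle and its consequences

A regular system satisfies **(MP)** if for every nonzero $v\in\mathbb R^d$ the numbers $\nabla m_i\cdot v$ include a positive one and a negative one.

In that case any $d$ of the gradients are linearly independent. So any proper subfamily of the $m_i$ has a common *descent direction*, that is, a vector $v$ with $\nabla m_i\cdot v<0$ for each member.

**Lemma 4.** *Let $x$ be regular. Suppose there are numbers $\gamma_j\ne0$ and points $\zeta_k\in I_k$ such that the vectors $v^k=(\gamma_j/(x_j-\zeta_k))_{j\ \mathrm{free}}$ satisfy*
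$$\nabla m_i\cdot v^k\le0\qquad(i\ne k),$$
*with strict inequality when $|i-k|=1$. Then* (MP) *holds at $x$.*

*Proof.* By interlacing,
$$\frac{\prod_{j\text{ free}}(t-x_j)}{\prod_k(t-\zeta_k)}=\sum_k\frac{c_k}{t-\zeta_k}\qquad\text{with all }c_k>0 .$$
Thus $\sum c_kv^k=0$. By Cauchy's determinant, the $v^k$ span $\mathbb R^d$. Hence any $v\ne0$ can be written as $\sum b_kv^k$ with $\min b_k=0<\max b_k$. Choose adjacent $i,k$ with $b_i=0<b_k$. Then $\nabla m_i\cdot v<0$. The same argument applies to $-v$. ∎

**Lemma 5** (compare [8]). *At an irregular system, the $m_i$ that exceed $1$ have a common descent direction.*

*Proof.* By symmetry assume that $b$ is free and $m_N=1$. Then $Dp(x_N)\le0$. For $i<N$,
$$Dp_i(x_N)=-Dp(x_N)+2\omega'(x_N)\sum_{j\le i}\frac{\alpha_j}{x_N-x_j}.$$
By (2), $\partial m_i/\partial x_N>0$ for $1\le i<N$, so we move $x_N$ to the left. If $m_0>1$, then $\partial m_0/\partial x_N\ge0$ and $\partial m_0/\partial x_1=-h_1(z_0)L'(x_1-)>0$. In that case we also move $x_1$ to the left, much more slowly. ∎

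**Proposition 6.** *Let $K\le\infty$. Suppose* (MP) *holds at every regular system with $\Lambda<2K$. Then* (B), (E) *and* (I) *hold within each connected component $U$ of $\{\Lambda<K\}$.*

*Proof.* Fix a regular $y\in U$ and put $\Phi=\max_i(m_i-m_i(y))$. Call an index *active* where it attains this maximum. Let $V$ be the component of $\{\Phi<K\}$ containing $U$. On $V$ we have $\Lambda<2K$.

Let $V'\subset V$ be the open set where the active $m_i$ exceed $1$ and have a common descent direction. Let $E\subset V$ be the set where $\Phi\ge0$ and all indices are active. By (MP) and Lemma 5,
$$V\setminus V'\subset E\cup\{\Phi<0\}.$$
Each $e\in E$ is regular. By (MP), it is a strict local minimum of $\Phi$ and is isolated in $E$. So a punctured neighbourhood of $e$ lies in $V'$.

Cover $V'$ by countably many balls, on each of which one fixed vector is a descent direction for the active indices. Sum these vectors with sufficiently small bump functions as coefficients. This gives a Lipschitz vector field that vanishes off $V'$, and $\Phi$ strictly decreases along its orbits in $V'$.

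Forward orbits stay in compact subsets of $V$. Their limit sets are invariant and $\Phi$ is constant on them, so they miss $V'$. Hence each $e\in E$ attracts a neighbourhood. Every orbit therefore either converges to a point of $E$ or enters $\{\Phi<0\}$.

The basins of the points of $E$ and the basin of $\{\Phi<0\}$ are disjoint open sets covering $V$. As $V$ is connected and $y\in E$, every orbit converges to $y$. Thus $\Phi>0$ on $V\setminus\{y\}$, which proves (I).

By compactness, $\Lambda$ attains its minimum on $U$ at some $x^*$. There the largest $m_i$ exceed $1$ and have no common descent direction. By Lemma 5 and (MP), $x^*$ equioscillates. Finally, (I) shows that each of the inequalities $\max m_i(x)\le\Lambda(x^*)$ and $\min m_i(x)\ge\Lambda(x^*)$ forces $x=x^*$. ∎

## 4. Proof of Theorem 1

By Proposition 6 with $K=\infty$, it suffices to verify the hypothesis of Lemma 4 at each regular $x$.

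**Reduction to a rational function.** Apply Carathéodory's theorem on convex hulls to (1). It gives a finite sum
$$\varphi(t)=c+c't+\sum_r\frac{\nu_r}{s_r-t},\qquad c',\nu_r\ge0,\quad s_r\in\mathbb R\setminus J,$$
that agrees with $Q'$ at all free nodes and all $z_i$. For the rest of this section redefine $Dr=r'-\varphi r$, keeping the $p_i$ unchanged. Formulas (2) and (4) remain valid.

**The zeros of $Dp$.** The polynomial $p$ has positive leading coefficient and zeros $\rho_j\in(x_j,x_{j+1})$, $1\le j<N$. Put $\rho_0=a$, $\rho_N=b$, and
$$\chi=\frac{Dp}{p}=\sum_{j=1}^{N-1}\frac1{t-\rho_j}-\varphi .$$
We have $\operatorname{Im}\chi<0$ in the upper half-plane, and $\chi'<0$ on $\mathbb R$ away from the poles. So the zeros of $\chi$ are real and simple, and $(\rho_{j-1},\rho_j)$ contains at most one zero $\eta_j$.

This zero exists whenever $x_j$ is free. That is clear for $1<j<N$, and at free ends we have $\eta_1=z_0$ and $\eta_N=z_N$.

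If $b$ is pinned and $\eta_N$ exists, then $\eta_N>z_{N-1}$. Indeed, (3) and (4) give $Dp(z_{N-1})>0$, so either $z_{N-1}\le\rho_{N-1}$ or $\chi(z_{N-1})>0$. Symmetrically, if $a$ is pinned and $\eta_1$ exists, then $\eta_1<z_1$.

Let $J'$ be the open interval obtained from $J$ by replacing each pinned end with the corresponding zero, when it exists. Then $J'$ contains all $z_i$, and it contains $x_j$ and $\eta_j$ for all free $j$. Define
$$B=\prod_{j\text{ free}}\frac{t-\eta_j}{t-x_j},\qquad g=-\frac{\omega B}{Dp}.$$
We have $B>0$ on $\mathbb R\setminus J'$. The function $g$ has no zeros or poles in $J'$, and $g(\rho_{N-1})>0$. So $g>0$ on $J'$.

**A residue computation.** Let $v^k_j=g(x_j)/(x_j-z_k)$. Fix $i\ne k$ and put
$$\Psi=\frac{g\,Dp_i}{\omega\,(t-z_i)(t-z_k)}=-\frac{B}{(t-z_i)(t-z_k)}\cdot\frac{Dp_i}{Dp}.$$
By (2),
$$\nabla m_i\cdot v^k=\Omega(z_i)\sum_{j\text{ free}}\operatorname{Res}_{x_j}\Psi .$$
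Since $Dp_i(z_i)=0$, the only other possible pole of $\Psi$ in $J'$ is $z_k$. To find the remaining poles, write
$$\frac{Dp_i}{Dp}=\frac{p_i}{p}+\frac{(p_i/p)'}{\chi},\qquad\text{where }\Big(\frac{p_i}p\Big)'=\frac{W_{iN}}{f_N^2}\ge0\text{ on }\mathbb R.\tag{5}$$
This function is bounded at infinity, because $1/\chi=O(t)$. Hence $\Psi=O(t^{-2})$, and the residues of $\Psi$ sum to zero.

Outside $J'$, the poles of (5) are zeros $\xi$ of $\chi$. They are real and simple, with residue $(p_i/p)'(\xi)/\chi'(\xi)\le0$. So all residues of $\Psi$ outside $J'$ are nonnegative. Using (4), we obtain
$$\nabla m_i\cdot v^k\le-\Omega(z_i)\operatorname{Res}_{z_k}\Psi=-\frac{\Omega(z_i)\,g(z_k)}{f_k(z_k)}\cdot\frac{W_{ik}(z_k)}{z_k-z_i}.$$
By (3), this is nonpositive, and it is negative when $|i-k|=1$. ∎

## 5. Proof of Theorem 2

Put $R=1$ in case (a) and $R=12$ in case (b). Constants $c,C>0$ depend only on $M$, and $N$ is large. Let $u_i$ be the maximum point of $\Omega$ on $I_i$. Let $\delta(t)$ be the distance from $t$ to the nearest node. Square brackets after a function denote divided differences.

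### 5.1 A priori bounds

**Lemma 7.** *If $\Lambda\le2N$, then all $x_j$, $u_i$ and $z_i$ lie in $[-R,R]$.*

*Proof.* Only case (b) needs proof. We have $q\le1$ on $[-1,1]$, and $q(t)\ge(|t|+1)/2$ outside. The polynomial $h_j/w$ is bounded by $2Ne^N$ on $[-1,1]$. If $|x_j|\ge1$, Chebyshev's growth bound gives
$$1=h_j(x_j)\le2Ne^N(2|x_j|)^Ne^{-N(|x_j|+1)/2}.$$
This forces $|x_j|<10$.

If $u_N>10$, then $N/2\le Q'(u_N)=\sum_j(u_N-x_j)^{-1}\le N/(u_N-10)$. So $u_N\le12$. Also $z_N<u_N$, since $f_N$ decreases on $I_N$. The left end is symmetric. ∎

**Lemma 8.** *Every equioscillating system has $\Lambda\le C\log N$.*

*Proof.* Choose $k$ with $\Omega(u_k)$ smallest. Put $t_k=z_k$ and $t_i=u_i$ for $i\ne k$. Then $\Omega(t_i)\ge\mu:=\Omega(z_k)$ for all $i$.

For a free node let $d_-=x_j-t_{j-1}$, $d_+=t_j-x_j$ and $\theta=d_+/(d_++d_-)$. Log-concavity of $h_j$ gives
$$1=h_j(x_j)\ge(\alpha_j\mu/d_-)^\theta(\alpha_j\mu/d_+)^{1-\theta}.$$
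Therefore
$$\alpha_j\mu\le\theta d_-+(1-\theta)d_+\le2\min(d_-,d_+).$$
In case (a), $(\log h_1)'\le M-(N-1)/2<0$ on $I_1$. So $\alpha_1\mu\le t_1-x_1$, and likewise $\alpha_N\mu\le x_N-t_{N-1}$.

It follows that $|h_j(z_k)|\le2$ for every $j$. Thus $\Lambda=m_k\le2N$, and Lemma 7 applies. For $j\ge k+2$ we have more precisely
$$|h_j(z_k)|\le2\,\frac{x_j-x_{j-1}}{x_j-z_k}\le2\log\frac{x_j-z_k}{x_{j-1}-z_k},$$
and similarly for $j\le k-1$. Summing gives $\Lambda\le4+4\log(2R/\delta(z_k))$.

On subintervals of $[-R,R]$ of length $1/N$, the weight varies by a bounded factor, and $|w'|\le CNw$. Since $|wp_k|\le\Lambda$, Markov's inequality gives $|(wp_k)'|\le CN^3\Lambda$ on $[-R,R]$. Hence $\Lambda-1\le CN^3\Lambda\,\delta(z_k)$. So either $\Lambda\le2$ or $\delta(z_k)\ge cN^{-3}$, and the lemma follows. ∎

In Sections 5.2 and 5.3 we fix a regular system with $\Lambda<2N^{1/9}$ and prove (MP) for it.

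### 5.2 The velocity field

Put $\Pi=(t^2-1)\prod_i(t-u_i)$ in case (a), and $\Pi=\prod_i(t-u_i)$ in case (b). In both cases $\deg\Pi=N+1$, and interlacing gives
$$\frac\omega\Pi=\sum_i\frac{c_i}{t-u_i},\qquad c_i>0,\quad\sum_i c_i=1.$$
Define $g=-N\Pi/D\omega$.

**Lemma 9.** *The function $g$ extends to a $C^2$ function on $[-R,R]$.*

*In case (a), $g(\pm1)=0$, $g\ge\delta/2$ and $|g''+2|\le C/N$.*

*In case (b), $g\ge c$ and $|g''|\le C$. Moreover, $\delta\le C\sqrt{(\log N)/N}$ on $[u_0,u_N]$.*

*Proof.* We use partial fractions and the identity $\omega'(u_i)=Q'(u_i)\omega(u_i)$.

(a) Let $\tau=(t^2-1)Q'$. Then
$$\frac{(t^2-1)\omega'}\Pi=N+\sum_i\frac{c_i\tau(u_i)}{t-u_i},\qquad\text{so}\qquad g=\frac{1-t^2}{1-N^{-1}\sum_ic_i\,\tau[t,u_i]}.$$
The last sum is bounded in $C^2$, and $1-t^2\ge\delta(t)$. This proves the claims.

(b) Here $\omega'/\Pi=N\sum_ic_iq'(u_i)/(t-u_i)$. Hence
$$g=1/H,\qquad H(t)=\sum_ic_i\,q'[t,u_i],$$
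and $H$ is bounded in $C^2[-12,12]$. Expanding $\omega'/\Pi$ at infinity gives
$$\sum_i c_iq'(u_i)=0,\qquad\sum_i c_iu_iq'(u_i)=1.$$
The second identity gives $\sum c_i|q'(u_i)|\ge1/12$. The first then gives $\sum c_i|q'(u_i)-y|\ge1/24$ for every real $y$. Taking $y=q'(t)$ and using convexity, we get $H\ge1/576$. The bounds on $g$ follow.

Next, $\kappa=-NH\,\Pi/\omega$, and $(\Pi/\omega)'\ge1$ by the Cauchy–Schwarz inequality. Therefore
$$\Omega(t)\le\Omega(u_i)e^{-cN(t-u_i)^2}\qquad\text{on }I_i\cap[-12,12].$$
Let $x_j$ be an end of $I_i$, let $\ell=|x_j-u_i|$, and let $t=(x_j+u_i)/2$. By log-concavity,
$$\sqrt{h_j(u_i)}\le h_j(t)\le2h_j(u_i)e^{-cN\ell^2/4}.$$
So $e^{cN\ell^2/2}\le4\Lambda$, which gives the bound on $\delta$. ∎

**Lemma 10.** *Let $\zeta\in I_k\cap[-R,R]$, $v(t)=g(t)/(t-\zeta)$ and $v^k_j=v(x_j)$. For $i\ne k$,*
$$\nabla m_i\cdot v^k=\frac{\Omega(z_i)}{z_i-\zeta}\Big(g(\zeta)\frac{Dp_i}{\omega}(\zeta)+\mathcal E\Big),\qquad|\mathcal E|\le A\,(\max g''-\min g'').\tag{6}$$

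*Proof.* Move the nodes and the point $t=z_i$ with velocity $v$. Pinned nodes stay fixed. Moving $t$ has no first-order effect, since $L'(z_i)=0$. Put
$$G(t)=\sum_lv[t,x_l]-Q'(t)v(t).$$
The rate of change of $\log|h_j(t)|$ is
$$Q'(x_j)v(x_j)-Q'(t)v(t)+\sum_{l\ne j}\big(v[t,x_l]-v[x_j,x_l]\big)=(t-x_j)\big(G[t,x_j]-v[t,x_j,x_j]\big).$$
Therefore
$$\nabla m_i\cdot v^k=\Omega(t)\sum_js_{ij}\alpha_j\big(G[t,x_j]-v[t,x_j,x_j]\big).$$

Now $G=v\kappa-\sum_lv(x_l)/(t-x_l)$, and $v\kappa=-N\Pi/((t-\zeta)\omega)$ is rational. The poles at the nodes cancel, so $G=-N+g(\zeta)\kappa(\zeta)/(t-\zeta)$. Thus
$$G[t,x_j]=\frac{g(\zeta)\kappa(\zeta)}{(t-\zeta)(\zeta-x_j)}.$$
Writing $v=g(\zeta)/(t-\zeta)+g[t,\zeta]$, we also get
$$v[t,x_j,x_j]=\frac1{t-\zeta}\Big(\frac{g(\zeta)}{(x_j-\zeta)^2}+g[t,x_j,x_j]-g[\zeta,x_j,x_j]\Big).$$
Substitute these two expressions and use (4). The bound on $\mathcal E$ holds because second divided differences of $g$ are values of $g''/2$. ∎

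### 5.3 The main term dominates

**Lemma 11.** *For each $k$ there is $\zeta=\zeta_k\in I_k$, lying in $[u_0,u_N]$ in case (b), such that for all $i\ne k$*
$$\operatorname{sgn}(k-i)\,\frac{Dp_i}{\omega}(\zeta)\ge\frac{cA}{\Lambda^4\,\delta(\zeta)}.$$

*Proof.* On $[-R,R]$ we have $L\ge\Omega A/(2R)$. Hence
$$1/\Omega\ge cA/\Lambda.\tag{7}$$

*Inner gaps, $1\le k<N$.* Take $\zeta=z_k$ and write $\delta=\delta(\zeta)$. Let $\Delta$ be the length of $I_k$ and $t$ its midpoint. Log-concavity of $\Omega/|(\cdot-x_k)(\cdot-x_{k+1})|$ gives $h_k(t)h_{k+1}(t)\ge1/4$. So both factors are at least $1/(4\Lambda)$.

By symmetry assume $\zeta\le t$. Then $h_k(\zeta)\ge1/(4\Lambda)$ by log-concavity. By (7),
$$\frac{\alpha_{k+1}}\Delta=\frac{h_{k+1}(t)}{2\Omega(t)}\ge\frac{cA}{\Lambda^2}.$$
For every $i\ne k$, the pair of nodes $x_k,x_{k+1}$ occurs in the sum (3) for $|W_{ik}|$. Since $f_k(\zeta)\le\Lambda/\Omega(\zeta)$,
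$$\frac{|W_{ik}|}{f_k}(\zeta)\ge\frac{2\alpha_k\alpha_{k+1}}{\delta^2\Delta}\cdot\frac{\Omega(\zeta)}\Lambda=\frac{2h_k(\zeta)\,\alpha_{k+1}}{\Lambda\delta\Delta}\ge\frac{cA}{\Lambda^4\delta}.$$
The claim follows from (4).

*Outer gaps, in case (b).* By symmetry let $k=0$. Put
$$f=\tfrac12(f_0+f_1)=\sum_{l\ge2}\frac{\alpha_l}{x_l-t},$$
and let $\zeta$ maximize $\Omega f$ on $I_0$. Then $\kappa(\zeta)=-f'(\zeta)/f(\zeta)<0$, so $\zeta>u_0$. At $\zeta$, for $i\ge1$,
$$-\frac{Dp_i}\omega=\frac{W_{0i}+W_{1i}}{2f}.$$
Each pair $x_1,x_l$ with $l\ge2$ occurs in one of these two Wronskians. Put $\psi=\Omega/|(\cdot-x_1)(\cdot-x_2)|$ and $\delta=x_1-\zeta$. Then
$$-\frac{Dp_i}\omega(\zeta)\ge\frac{\alpha_1}{\delta^2f(\zeta)}\sum_{l\ge2}\frac{\alpha_l(x_l-x_1)}{(x_l-\zeta)^2}\ge\frac{\alpha_1(x_2-x_1)}{\delta^2(x_2-\zeta)}=\frac{\psi(\zeta)}{\psi(x_1)\,\delta\,\Omega(\zeta)}.$$
Since $\kappa(\zeta)<0$, we have $(\log\psi)'(\zeta)\le2/\delta$. Log-concavity gives $\psi(x_1)\le e^2\psi(\zeta)$. Now apply (7). ∎

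We insert Lemmas 9 and 11 into (6).

- In case (a), the first term in the bracket has modulus at least $cAN^{-4/9}$, while $|\mathcal E|\le CA/N$.
- In case (b), it has modulus at least $cAN^{1/18}(\log N)^{-1/2}$, while $|\mathcal E|\le CA$.

For large $N$ the bracket therefore has the sign of $k-i$. So $\nabla m_i\cdot v^k<0$ for all $i\ne k$. By Lemma 4, **(MP) holds at every regular system with $\Lambda<2N^{1/9}$.**

### 5.4 Uniqueness and conclusion

For $0\le s\le1$ put $Q_s=(1-s)Q$ in case (a), and $Q_s=(1-s)Q+sNt^2$ in case (b). After enlarging $M$, all the preceding estimates hold uniformly in $s$.

Let $Z\subset[0,1]\times S$ be the set of $(s,x)$ such that $x$ equioscillates for $Q_s$. On $Z$ the nodes are bounded, by Lemmas 7 and 8. They are uniformly separated, by Markov's inequality applied to the $h_j$. So $Z$ is compact.

By Lemma 8, (MP) holds at each point of $Z$. It implies that the $d$ differences $m_{i+1}-m_i$ have nonsingular Jacobian in $x$. By the implicit function theorem, the projection $Z\to[0,1]$ is a finite covering. By Theorem 1, its fibre over $s=1$ is one point. Hence $Q$ has exactly one equioscillating system, and Lemma 8 bounds its Lebesgue constant.

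Apply Proposition 6 with $K=N^{1/9}$. Every component of the nonempty set $\{\Lambda<K\}$ contains an equioscillating system, so this set is connected. It contains all equioscillating systems and all minimizers of $\Lambda$. Proposition 6 now gives every assertion of Theorem 2. ∎

## 6. Proof of Theorem 3

### (i) An extended Chebyshev space

Let $\gamma:[0,\ell]\to\mathbb R^2$ be a closed convex curve parametrized by arc length. Suppose it is smooth and positively curved on $[0,\ell]$, with a corner at $O=\gamma(0)=\gamma(\ell)$. Write $\gamma'=(\cos\theta,\sin\theta)$. Then $\theta'>0$, and the range of $\theta$ is shorter than $2\pi$.

A nontrivial combination of $1,\cos\theta,\sin\theta$ therefore has at most two zeros, counting multiplicity. By Rolle's theorem, $\operatorname{span}\{1,t,\gamma_1,\gamma_2\}$ is an extended Chebyshev space.

A node system corresponds to an inscribed triangle $OX_1X_2$. Comparing values at the nodes shows that on each gap $L=1-2\beta\circ\gamma$, where $\beta$ is the barycentric coordinate of the opposite vertex. So $m_i=1+2\epsilon_i$, where the *excess* $\epsilon_i$ is the maximum of $-\beta$ on the curve.

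For small $\mu>0$, consider the convex pentagon with vertices
$$O=(0,0),\quad Y_1=(\tfrac12,-\mu),\quad P_1=(1,0),\quad Y_2=(\tfrac12+\mu,\tfrac12),\quad P_2=(0,1).$$
The triangle $OP_1P_2$ has excesses $\mu,\mu,0$. We claim that no inscribed triangle $OX_1X_2$ has three equal excesses that are at most $\mu$.

Suppose one does. Its $(1+3\mu)$-fold dilate about the centroid contains the pentagon, so $X_j\to P_j$ as $\mu\to0$. The common excess is positive, so $X_2$ is not on the side $P_2O$. Hence $X_2=(1-s)P_2+sY_2$ with small $s>0$.

Let $|PQR|$ denote twice the signed area of a triangle. On either side adjacent to $P_1$, a direct computation gives $|OX_1X_2|\le1-s/2$. Evaluating barycentric coordinates at $Y_1$ and $Y_2$, we get
$$|OY_1X_1|\le\mu(1-s/2),\qquad|X_1Y_2X_2|\le\mu .$$
If $X_1\in P_1Y_2$, then $|OY_1X_1|\ge\mu$, which is impossible. So $X_1=(1-r)P_1+rY_1$. Then $|OY_1X_1|=(1-r)\mu$, and hence $r\ge s/2$. But $|P_1Y_2P_2|=\mu$ and $|Y_1Y_2P_2|\ge1/4$, so
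$$|X_1Y_2X_2|\ge(1-s)\big((1-r)\mu+r/4\big)\ge(1-s)(\mu+s/10)>\mu .$$
This contradiction proves the claim.

Now approximate the pentagon by curves $\gamma$ as above. If arbitrarily close curves had equioscillating optimal triangles, a limit of these triangles would contradict the claim.

### (ii) A log-concave weight

For small $\mu>0$ let $Q_\mu$ be the convex piecewise linear function with $Q_\mu(0)=0$, breakpoints $0,\frac12,1,z$, and successive slopes $-3,-2\mu,2\mu,\frac32,3$. Choose $z=1+2\mu+o(\mu)$ so that $(2z-1)w(z)=e^\mu$. For the nodes $(0,1)$ we have $L=w\max(1,|2t-1|)$, so $\Lambda=e^\mu$.

Under uniform convergence of $Q$, ratios of Lebesgue functions tend to $1$ uniformly. So optimal systems stay in a compact set, their limits are optimal, and equioscillation passes to the limit.

As $\mu\to0$, $Q_\mu$ tends uniformly to $Q_0=3\operatorname{dist}(t,[0,1])$. For $Q_0$, only the nodes $(0,1)$ give $\Lambda=1$. Indeed, $m_1=1$ forces $[x_1,x_2]\subset[0,1]$, and $L(0),L(1)\le1$ then force equality. Thus optimal systems for $Q_\mu$ tend to $(0,1)$.

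Suppose such a system equioscillates. Since $e^{Q_\mu}$ is strictly convex, $m_1>1$. If $x_1\le0$, then $L$ increases on $I_0$, so $m_0=1$. Hence $x_1>0$. The inequality $L(\frac12)\le e^\mu$ reads
$$(e^{Q_\mu(x_2)}-1)(\tfrac12-x_1)\le(1-e^{Q_\mu(x_1)})(x_2-\tfrac12).$$
It gives $x_2-1\le2\mu x_1$, and in particular $x_2<z$.

Move the nodes from $(0,1)$ to $(x_1,1)$ and then to $(x_1,x_2)$, using $\partial_{x_j}L(z)=-h_j(z)(wp_2)'(x_j)$. The first move increases $L(z)$ by $(4+o(1))\mu x_1$. The second decreases it by at most $(\frac12+o(1))(x_2-1)_+\le(1+o(1))\mu x_1$. So $L(z)>e^\mu$, contradicting optimality.

Finally, fix a small $\mu$ and convolve $Q_\mu$ with a sufficiently narrow Gaussian. The result is real-analytic, strictly convex and uniformly close to $Q_\mu$. So it has no equioscillating optimal system either.

### (iii) Failure of intertwining

After a translation and reflection, $Q$ is analytic near $0$ and $Q'''(0)<0$. Put $n=N-1$, and let $-b_n$ be the negative solution of $tQ'(t)=n$. Then $b_n\to\infty$. The coefficient of $t^3$ in
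$$v_0(t)=-\frac{t+b_n}{n-tQ'(t)}$$
is $\frac{b_n}{2n^2}\big(-Q'''(0)+o(1)\big)$. Fix any $n$ large enough that it is positive, and fix a small disc about $0$.

Take $x_j=\varepsilon j$ and let $\varepsilon\to0$. Then $p/A\to t^n$, and the system is regular. Let $\eta_1<\dots<\eta_N$ be the real zeros of $Dp$. We have $\eta_1=z_0\to-b_n$ and $\eta_2,\dots,\eta_{N-1}\to0$, while $\eta_N=z_N$ stays outside the disc. By Hurwitz's theorem,
$$v=-\frac{A\prod_{j<N}(t-\eta_j)}{Dp}$$
is analytic on the closed disc and tends to $v_0$ there.

Move the nodes with velocity $v$. By (2) and (5), the rate of change of $m_i$ is
$$\frac{\Omega(z_i)}{2\pi\mathrm i}\oint\Big(\frac{v\,Dp}{p}\,f_i+v\,\frac{W_{iN}}{f_N}\Big)\frac{dt}{t-z_i},$$
where the integral is over the boundary of the disc.

The first part of the integrand is rational and $O(t^{-2})$. For $i<N$ it has no pole outside the disc, so it contributes $0$. For $i=N$ it contributes $\Omega(z_N)A\prod_{j<N}(z_N-\eta_j)/\omega(z_N)>0$.

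The second part vanishes for $i=0$ and $i=N$. For the other $i$, (3) shows that on the circle $W_{iN}/f_N$ is a positive multiple of $t^{-3}(1+o(1))$. Since $z_i\to0$, its contribution has the sign of the $t^3$ coefficient of $v_0$, which is positive.

So for small $\varepsilon$, the motion increases $m_1,\dots,m_N$ and leaves $m_0$ stationary. Since $\partial m_0/\partial x_1>0$, a slightly perturbed motion increases every $m_i$. This contradicts (I). ∎
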